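\documentclass[a4paper,10pt]{scrartcl}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\SL{\mathrm{SL}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\Mat{\mathrm{Mat}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\End{\mathrm{End}}
\newcommand\tr{\operatorname{tr}}
\newcommand\git{/\!\!/}
\newcommand\g{\mathfrak{g}}
\newcommand\p{\mathfrak{p}}

\title{Components of symplectic reductions need not be normal}
\author{Claude}
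\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent\textbf{Abstract.} Kaledin, Lehn and Sorger conjectured that, for any representation $V$ of a reductive group, the irreducible components of the symplectic reduction of $V\oplus V^*$ are symplectic varieties.
We disprove this: there is a non-normal component for a $13$-dimensional representation of $\Sp_4$.
Seminormality fails too. For disconnected groups, the whole reduction can be an irreducible surface whose ring of functions has arbitrarily large colength in its normalization. \\
~\\
\noindent\textbf{R\'esum\'e.} Kaledin, Lehn et Sorger ont conjectur\'e que, pour toute repr\'esentation $V$ d'un groupe r\'eductif, les composantes irr\'eductibles de la r\'eduction symplectique de $V\oplus V^*$ sont des vari\'et\'es symplectiques.
Nous r\'efutons cet \'enonc\'e~: une repr\'esentation de dimension $13$ de $\Sp_4$ donne une composante non normale.
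La seminormalit\'e est aussi en d\'efaut. Pour des groupes non connexes, la r\'eduction tout enti\`ere peut \^etre une surface irr\'eductible dont l'anneau des fonctions est de colongueur arbitrairement grande dans son normalis\'e.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

A representation $V$ of a complex reductive group $G$ determines a moment map $\mu:V\oplus V^*\to\g^*$, and thus an affine Poisson variety $\mu^{-1}(0)\git G$, called the symplectic reduction.
A conjecture of Kaledin, Lehn and Sorger, recorded in the introduction of \cite{Ter} (see also \cite{Bec}), makes two assertions about it.
The first one is that \emph{every irreducible component of the reduction, with its reduced structure, is a symplectic variety} in the sense of Beauville \cite{Bea}.
In particular, every component should be normal.
The second one relates symplectic resolutions to the smoothness of $V\git G$. We do not discuss it here, and refer to \cite{FL} for recent progress.

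The first assertion has been verified for several large classes of representations:
\begin{itemize}
\item representations of quivers (\cite{CB} for normality, and \cite{BS}).
\item several series of representations of the classical groups (\cite{Bec,Ter}).
\item visible stable locally free polar representations (\cite{BLLT}).
\item representations of tori (\cite{Bul,HSS}).
\item $3$-large representations (\cite{HSS}).
\end{itemize}

We show that it is false in general. Our first counterexample is the representation $\C^5\oplus\C^4\oplus\C^4$ of $\Sp_4$.
The group is simple, the representation is orthogonal, and a general orbit is closed with trivial stabilizer.
It begins a series of examples in which a single component has arbitrarily many branches (Theorem \ref{thm-connected}).

One might hope to save the statement by asking only for seminormality, or by assuming that the reduction is irreducible.
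We rule out the first repair for a connected group (Theorem \ref{thm-connected} again).
We rule out both at once for disconnected groups, already in dimension two (Theorem \ref{thm-surface}).

All the examples are assembled from one known reducible reduction, a pair of quadratic cones meeting at their vertex (see \cite{Bec,Ter}).
A product of several such pairs has many components. We arrange for the group to permute them, so that they become branches of a single component.

Two earlier constructions are close to ours.
Kraft and Procesi \cite{KP} found non-normal nilpotent orbit closures in orthogonal and symplectic Lie algebras, whose transverse slices are two surfaces meeting at a point.
These are reductions of symplectic representations, but the representations are not of the form $V\oplus V^*$, so they lie outside the scope of the conjecture.
Next, the moment map equations in our first series are the ADHM equations for $\mathrm{SO}(4)$-instantons, which have been studied by Choy \cite{Choy}.
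It is well known that such instantons have two instanton numbers, and this accounts for the components that we find.
Our proofs use no instanton theory.

The last Section lists two questions that our examples leave open.

\subsection*{Notation and conventions}

\begin{itemize}
\item We work over $\C$. A \textit{variety} is a reduced separated scheme of finite type, possibly reducible. Zero loci and irreducible components always carry their reduced structure.
\item Reductive groups are not assumed to be connected.
\item We freely use the standard properties of the quotient $Z\to Z\git G$ of an affine variety by a reductive group (see \cite{PV}).
It is surjective. The image of a closed $G$-stable subvariety $Z'$ is closed and isomorphic to $Z'\git G$.
If $L\subset G$ is a closed normal subgroup then $Z\git G=(Z\git L)\git(G/L)$.
If $N\subset G$ is reductive and $Z'$ is an affine $N$-variety then $(G\times_NZ')\git G=Z'\git N$.
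\item $\Mat_2$ is the space of $2\times2$ matrices, and $S_k$ is the symmetric group.
\end{itemize}

\section{Generalities on symplectic reductions}

\subsection{Reductions, normality and seminormality}

\begin{definition}
Let $V$ be a finite dimensional representation of a reductive group $G$ with Lie algebra $\g$. \\
\textbf{a)}~The \emph{moment map} $\mu:V\oplus V^*\to\g^*$ is given by $\mu(x,\xi)(\eta)=\xi(\eta\cdot x)$. \\
\textbf{b)}~The \emph{symplectic reduction} is the variety $X(G,V):=\mu^{-1}(0)\git G$.
\end{definition}

\begin{definition}
\textbf{a)}~A \emph{symplectic variety} is a normal variety with a symplectic form on its smooth locus whose pull-back to any resolution extends to a regular $2$-form \cite{Bea}. \\
\textbf{b)}~A variety is \emph{seminormal} if the ring $R$ of every affine open subset has the following property: an element $f$ of the total ring of fractions lies in $R$ as soon as $f^2$ and $f^3$ do (see \cite{Swan}). \\
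\textbf{c)}~The \emph{number of branches} of a variety at a point is the number of preimages of that point in the normalization.
\end{definition}

A normal variety is seminormal and has one branch at each point.
The number of branches is preserved by \'etale maps, because normalization commutes with \'etale base change.

\subsection{A pair of quadratic cones}

Let $\SL_2$ act on $\Mat_2=\C^2\oplus\C^2$ by left multiplication.
We identify the dual of $\Mat_2$ with $\Mat_2$ through the trace, so that $g\cdot(x,\xi)=(gx,\xi g^{-1})$.
The moment map is the traceless part of $x\xi$. We set
$$
Z:=\{(x,\xi)\in\Mat_2\times\Mat_2\,|\,x\xi\textrm{ is scalar}\}\qquad\textrm{and}\qquad Y:=Z\git\SL_2=X(\SL_2,\Mat_2)\,.
$$
By the first fundamental theorem of invariant theory, the invariants of $\SL_2$ are generated by $\det x$, $\det\xi$ and the entries of $m:=\xi x$.
Hence $Y$ is embedded in $\C^6$ by the functions
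$$
u=\det x\,,\quad v=\det\xi\,,\quad h=\frac{m_{11}+m_{22}}2\,,\qquad u'=m_{21}\,,\quad v'=-m_{12}\,,\quad h'=\frac{m_{11}-m_{22}}2\,.
$$
The next statement is known \cite{Bec,Ter}. We include its short proof.

\begin{lemma}\label{lem-cones}
The variety $Y$ is the union of the two normal surfaces
$$
A=\{uv=h^2,\ u'=v'=h'=0\}\qquad\textrm{and}\qquad B=\{u'v'=h'^2,\ u=v=h=0\}\,,
$$
which meet only at the origin.
\end{lemma}
\begin{proof}
Let $(x,\xi)\in Z$. Taking traces gives $x\xi=h\cdot\mathrm{id}$.
If $x$ or $\xi$ is invertible then $m$ is conjugate to $x\xi$, so that $m=h\cdot\mathrm{id}$ and $uv=h^2$. We get a point of $A$.
Otherwise $u=v=0$, and $h^2=\det(x\xi)=0$. Thus $m$ has zero trace and zero determinant, which means that $u'v'=h'^2$. We get a point of $B$.

Conversely, a point of $A$ with $u\neq0$ is the image of the pair $x=\mathrm{diag}(u,1)$, $\xi=hx^{-1}$. These points are dense in $A$, and $Y$ is closed.
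A point of $B$ is a nilpotent matrix $m$. We can write $m=c\ell$ for a column $c$ and a row $\ell$ with $\ell c=0$.
It is the image of the pair $x=e\ell$, $\xi=ce^{t}$, where $e$ is the first basis vector.
\end{proof}

\subsubsection{The action of a two-dimensional torus}\label{sec-torus}

The torus $\Gm^2$ acts on $\Mat_2$ by rescaling the two columns, and this commutes with $\SL_2$.
It therefore acts on $Y$, and its moment map descends to
$$
\nu:=(m_{11},m_{22})=(h+h',h-h'):Y\longrightarrow\C^2\,.
$$
We say that a function has weight $(i,j)$ if it gets multiplied by $s^it^j$ when $(s,t)$ acts on its argument.
The functions $h$ and $h'$ have weight zero, while $u$, $v$, $u'$, $v'$ have weights $(1,1)$, $(-1,-1)$, $(1,-1)$, $(-1,1)$.

\begin{notation}\label{not-weights}
For $w=(w_1,w_2)\in\{\pm1\}^2$, we write $z_w$ for the function of weight $w$ among $u,v,u',v'$.
We set $C_w:=A$ if $w_1=w_2$, and $C_w:=B$ otherwise.
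\end{notation}

The following facts are read off from Lemma \ref{lem-cones}:
\begin{itemize}
\item[(T1)] on $C_w$ we have $\nu=\rho\cdot w$ for a scalar function $\rho$, and $C_w$ is the surface $z_wz_{-w}=\rho^2$. The functions $z_w$ and $z_{-w}$ vanish on the other cone.
\item[(T2)] the weight zero part $\C[Y]_0$ of $\C[Y]$ is generated by the two components of $\nu$.
The other weights are the $cw$ with $c\geq1$ and $w\in\{\pm1\}^2$, and the part of weight $cw$ is $z_w^c\,\C[Y]_0$.
\end{itemize}

\section{Symplectic reductions with non-normal components}

\subsection{A series of representations of the symplectic groups}

Let $E=E_1\oplus\cdots\oplus E_k$ be the orthogonal sum of $k$ copies of the standard symplectic plane, and let $G=\Sp(E)=\Sp_{2k}$.
Denote by $a^\dagger$ the adjoint of $a\in\End(E)$ with respect to the symplectic form. Then
$$
\End(E)=\g\oplus\p\,,\qquad\textrm{where}\quad\g=\{a\,|\,a^\dagger=-a\}\quad\textrm{and}\quad\p=\{a\,|\,a^\dagger=a\}\cong\wedge^2E\,,
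$$
and the two summands are orthogonal for the trace form. We consider
$$
V_k:=\p\oplus\Hom(\C^2,E)\cong\wedge^2E\oplus E\oplus E\,.
$$
Traces identify $V_k^*$ with $\p\oplus\Hom(E,\C^2)$, and $\g^*$ with $\g$.
For $(a,x)\in V_k$, $(b,\xi)\in V_k^*$ and $\eta\in\g$ we have $\tr(b[\eta,a])+\tr(\xi\eta x)=\tr\big(\eta([a,b]+x\xi)\big)$. The moment map is thus
\begin{equation}\label{eq-moment}
\mu(a,x,b,\xi)=[a,b]+\tfrac12\big(x\xi-(x\xi)^\dagger\big)\,.
\end{equation}
We also let $\Gm$ act on $V_k$ by $t\cdot(a,x)=(a,tx)$. This commutes with $G$, and has moment map $\tr(\xi x)$.

\subsection{Failure of normality for connected groups}

\begin{theorem}\label{thm-connected}
An irreducible component of the symplectic reduction by a connected group need not be normal, nor even seminormal. In detail:
\begin{enumerate}
\item For all $0<j<k$, the variety $X(\Sp_{2k},V_k)$ has an irreducible component $X_j$ of dimension $4k$ which has $\binom kj$ branches along a locally closed subset of dimension $2k$.
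It is neither normal nor Cohen--Macaulay.
\item The variety $X(\Sp_6\times\Gm,V_3)$ has an irreducible component of dimension $10$ which is not seminormal.
\end{enumerate}
In particular, none of these components is a symplectic variety.
\end{theorem}

Both parts are proved on an open subset of the reduction, which we now define.
The generalized eigenspaces of $a\in\p$ are mutually orthogonal. Hence they are symplectic subspaces, and have even dimension.
We can therefore list the eigenvalues of $a$ as $\alpha_1,\alpha_1,\dots,\alpha_k,\alpha_k$. The function
$$
\Delta(a):=\prod_{i<j}(\alpha_i-\alpha_j)^2
$$
is a polynomial in the traces $\tr(a^n)=2\sum_i\alpha_i^n$, so it is an invariant polynomial on $\p$.
A superscript $\circ$ will denote the affine open subset where $\Delta\neq0$.

\subsubsection{The components $X_j$ have several branches}

Let $P$ be the smooth irreducible variety of pairs $(\alpha,\beta)\in\C^k\times\C^k$ such that the $\alpha_i$ are pairwise distinct.
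The group $S_k$ acts freely on $P$. We write $u_i,v_i,h_i,u'_i,v'_i,h'_i$ for the coordinates on the $i$-th factor of $Y^k$.

\begin{lemma}\label{lem-chart}
There is a $\Gm$-equivariant isomorphism
$$
X(\Sp_{2k},V_k)^\circ\cong(P\times Y^k)/S_k\,,
$$
where $\Gm$ acts trivially on $P$ and through the diagonal of $\Gm^2$ on each copy of $Y$.
It takes $\tr(\xi x)$ to $2(h_1+\cdots+h_k)$.
\end{lemma}

\begin{corollary}\label{cor-branches}
The first part of Theorem \ref{thm-connected} holds.
\end{corollary}

\begin{proof}[Proof of the Corollary]
For $I\subset\{1,\dots,k\}$, let $Y_I\subset Y^k$ be the product whose $i$-th factor is $A$ if $i\in I$, and $B$ otherwise.
The irreducible components of $P\times Y^k$ are the normal varieties $P\times Y_I$, of dimension $4k$.
The group $S_k$ permutes them, with one orbit for each value of $|I|$.
Hence the irreducible components of $X(\Sp_{2k},V_k)^\circ$ are the varieties
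$$
X_j^\circ:=\Big(\bigcup_{|I|=j}P\times Y_I\Big)\Big/S_k\qquad(0\leq j\leq k)\,.
$$
The closure $X_j$ of $X_j^\circ$ is an irreducible component of $X(\Sp_{2k},V_k)$, and contains $X_j^\circ$ as an open subset.

Since $S_k$ acts freely, the map $\bigcup_{|I|=j}P\times Y_I\to X_j^\circ$ is \'etale.
All the $\binom kj$ normal components of its source contain $P\times\{0\}$.
Thus $X_j$ has $\binom kj$ branches along $(P\times\{0\})/S_k$, and it is not normal when $0<j<k$.

Finally, a point of $P\times Y^k$ all of whose coordinates in $Y$ are non-zero lies on a single component, and is a smooth point of it.
So $X_j^\circ$ is regular in codimension one. If it were Cohen--Macaulay it would be normal, by Serre's criterion.
\end{proof}

\begin{proof}[Proof of the Lemma]
Let $\mathfrak c\cong\C^k$ be the space of endomorphisms acting by a scalar on each $E_i$.
A self-adjoint endomorphism of a symplectic plane is scalar, so that $\mathfrak c$ is exactly the block diagonal part of $\p$.
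Let $N=\SL_2^k\rtimes S_k$ be the subgroup of $G$ that permutes the planes $E_i$.

If $a\in\p^\circ$ then its generalized eigenspaces are $k$ mutually orthogonal symplectic planes, and $a$ is scalar on each of them.
Hence $a$ is $G$-conjugate to an element of $\mathfrak c^\circ$.
An element of $G$ that conjugates one point of $\mathfrak c^\circ$ to another permutes the eigenspaces, so it belongs to $N$.
The morphism $G\times_N\mathfrak c^\circ\to\p^\circ$ is thus bijective.
Its source and target are smooth and irreducible, and we are in characteristic zero. It is therefore an isomorphism, by Zariski's main theorem.
It follows that
$$
\mu^{-1}(0)^\circ\cong G\times_NM\,,\qquad\textrm{where}\quad M:=\{(a,x,b,\xi)\in\mu^{-1}(0)\,|\,a\in\mathfrak c^\circ\}\,.
$$

We now solve the equation $\mu=0$ for $a=(\alpha_1,\dots,\alpha_k)\in\mathfrak c^\circ$.
Let $x_i\in\Hom(\C^2,E_i)$ and $\xi_i\in\Hom(E_i,\C^2)$ be the blocks of $x$ and $\xi$.
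Write $b=\beta+b'$, with $\beta\in\mathfrak c$ and $b'\in\p$ block off-diagonal.
\begin{itemize}
\item The diagonal blocks of $[a,b]$ vanish. So the $i$-th diagonal block of \eqref{eq-moment} is the traceless part of $x_i\xi_i$. It is zero if and only if $(x_i,\xi_i)\in Z$.
\item The operator $[a,-]$ acts on $\Hom(E_j,E_i)$ by $\alpha_i-\alpha_j$, hence it is invertible on off-diagonal matrices.
It exchanges $\p$ and $\g$, because $[a,c]^\dagger=-[a,c^\dagger]$.
So the off-diagonal part of \eqref{eq-moment} vanishes for exactly one value of $b'$, which is a regular function of $(a,x,\xi)$.
\end{itemize}
Forgetting $b'$ thus gives an $N\times\Gm$-equivariant isomorphism $M\cong P\times Z^k$, and we obtain
$$
X(\Sp_{2k},V_k)^\circ=M\git N=(P\times Y^k)/S_k\,.
$$
The last claim follows from $\tr(\xi x)=\sum_i\tr(\xi_ix_i)$.
\end{proof}

\begin{example}
The scalar matrices form a trivial summand of $\p$, which only contributes a factor $\C^2$ to the reduction.
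Removing it for $k=2$ leaves the representation $\C^5\oplus\C^4\oplus\C^4$ of $\Sp_4$.
Its reduction has a component of dimension $6$ which, along a surface, is \'etale locally isomorphic to
$$
\C^2\times\big((A\times B)\cup(B\times A)\big)\,.
$$
Here the two fourfolds $A\times B$ and $B\times A$ meet at a single point.
\end{example}

\begin{remark}
The representation $V_k$ is orthogonal, since $\p$ carries the trace form and $E\oplus E\cong E\oplus E^*$.
Moreover a general orbit in $V_k$ is closed with trivial stabilizer.
Indeed $V_k^\circ=G\times_N(\mathfrak c^\circ\times\Mat_2^k)$, and the $N$-orbit of a point all of whose blocks $x_i$ are invertible is free and closed.
The corresponding $G$-orbit is closed in $V_k^\circ$, and also in $V_k$ because $\Delta$ is constant on its closure.
\end{remark}

\subsubsection{A component which is not seminormal}

We now take $k=3$ and reduce further by $\Gm$. According to Lemma \ref{lem-chart},
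$$
X(\Sp_6\times\Gm,V_3)^\circ\cong(P\times Q)/S_3\,,\qquad\textrm{where}\quad Q:=\{y\in Y^3\,|\,h_1+h_2+h_3=0\}\git\Gm\,.
$$
For this action of $\Gm$, the $u_i$ have weight $2$, the $v_i$ have weight $-2$, and all other coordinates are invariant.
Hence $\C[Q]$ is generated by the $h_i$, the primed coordinates, and the products $u_iv_j$.
We grade it by giving degree one to the six coordinates of $Y$. Its degree one part is spanned by the $h_i$ and the primed coordinates.

Let $Q_I\subset Q$ be the image of $Y_I\cap\{h_1+h_2+h_3=0\}$. These closed subsets cover $Q$.
For $I=\{1,2\}$ we find
$$
Q_{12}\cong\Sigma\times B\,,
$$
where $\Sigma$ is the irreducible surface with coordinates $u_1v_2$, $u_2v_1$, $h_1=-h_2$ and equation $(u_1v_2)(u_2v_1)=h_1^4$.
The subsets $Q_{13}$ and $Q_{23}$ are obtained by symmetry. We set $D:=Q_{12}\cup Q_{13}\cup Q_{23}$.

\begin{lemma}\label{lem-three}
\textbf{a)}~The subsets $Q_{12}$, $Q_{13}$ and $Q_{23}$ are three distinct irreducible components of $Q$. \\
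\textbf{b)}~Let $c_{12},c_{23},c_{31}\in\C$. Suppose that a regular function on $D$ restricts to $c_{12}h_1$ on $Q_{12}$, to $c_{23}h_2$ on $Q_{23}$, and to $c_{31}h_3$ on $Q_{13}$.
Then $c_{12}+c_{23}+c_{31}=0$.
\end{lemma}
\begin{proof}
\textbf{a)}~The function $h_1h_2h'_3$ is not identically zero on the irreducible variety $Q_{12}$, and it vanishes on $Q_I$ for every $I\neq\{1,2\}$.
So $Q_{12}$ is contained in no other $Q_I$. Since each irreducible component of $Q$ lies in some $Q_I$, the claim follows.

\textbf{b)}~The three restriction maps respect the grading, so we may replace the function by its part of degree one.
It is then the sum of $\lambda_1h_1+\lambda_2h_2+\lambda_3h_3$ and of a linear form in the primed coordinates.
Evaluating on $\Sigma\times\{0\}\subset Q_{12}$ gives $c_{12}=\lambda_1-\lambda_2$.
In the same way $c_{23}=\lambda_2-\lambda_3$ and $c_{31}=\lambda_3-\lambda_1$.
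\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-connected}]
By part a) of the Lemma, $X':=(P\times D)/S_3$ is an affine open subset of an irreducible component of $X(\Sp_6\times\Gm,V_3)$. Its dimension is $6+4=10$.
Define an element $F$ of the total ring of fractions of $P\times D$ by
$$
F=(\alpha_i-\alpha_j)^3\,h_i\qquad\textrm{on }P\times Q_{ij}\,.
$$
This expression is symmetric in $i$ and $j$, because $h_j=-h_i$ on $Q_{ij}$. Hence $F$ is $S_3$-invariant, and defines a rational function on $X'$.
The product $h_ih_j$ equals $-h_i^2$ on $Q_{ij}$ and vanishes on the two other components of $D$. Therefore
$$
F^2=-\sum_{i<j}(\alpha_i-\alpha_j)^6\,h_ih_j\qquad\textrm{and}\qquad F^3=-\sum_{i<j}(\alpha_i-\alpha_j)^9\,h_i^2h_j
$$
are regular on $P\times D$. Being invariant, they are regular on $X'$.

Suppose that $F$ were regular. We could then restrict it to $\{(\alpha,\beta)\}\times D$, for any point of $P$, and part b) of the Lemma would give
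$$
0=(\alpha_1-\alpha_2)^3+(\alpha_2-\alpha_3)^3+(\alpha_3-\alpha_1)^3=3(\alpha_1-\alpha_2)(\alpha_2-\alpha_3)(\alpha_3-\alpha_1)\,.
$$
This is impossible as the $\alpha_i$ are distinct. So $X'$ is not seminormal.
\end{proof}

\subsection{Reductions which are irreducible non-normal surfaces}

In the above examples the reduction is reducible, and the bad components have several branches.
For disconnected groups, normality can fail without either of these features.

\begin{theorem}\label{thm-surface}
For every integer $g\geq1$ there are a reductive group $G$ and a representation $V$ such that $X(G,V)$ is an irreducible surface, whose ring of functions is the subalgebra
$$
\C[r^2,r^{2g+1}]\oplus\bigoplus_{c\geq1}\big(U^c\,\C[r]\oplus W^c\,\C[r]\big)\qquad\textrm{of}\qquad\C[U,W,r]/(UW-r^{16g})\,.
$$
This subalgebra has colength $g$. The normalization map of $X(G,V)$ is bijective, and $X(G,V)$ is not seminormal.
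\end{theorem}

\subsubsection{The group and its representation}

Let $n=2g+1$. We consider the set
$$
\mathcal B:=\{1,\dots,n-1\}\times\{\pm1\}\times\{\pm1\}\,,
$$
which has $8g$ elements, and the vector space $V:=\Mat_2^{\mathcal B}$.
It carries commuting actions of $\SL_2^{\mathcal B}$ and of the torus $(\Gm^2)^{\mathcal B}$.
We embed $\Z^n$ into the character lattice $(\Z^2)^{\mathcal B}$ of this torus by
$$
\iota(p)_{(i,\epsilon,\epsilon')}:=(\epsilon p_i,\epsilon'p_{i+1})\,,
$$
and we use the same letter for the complex linear extension of $\iota$.
Each $p_i$ is a coordinate of $\iota(p)$, so that $\iota(\Z^n)$ is a direct summand.
Let $T$ be the common kernel of the characters in $\iota(\Z^n)$. It is a subtorus.
A character is trivial on $T$ if and only if it lies in $\iota(\Z^n)$, and the annihilator of the Lie algebra of $T$ is $\iota(\C^n)$.

Let $\Gamma\subset\{\pm1\}^n$ be the group of sign vectors with product $1$. It acts on $\C^n$ coordinatewise, and on $\mathcal B$ by
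$$
\gamma\cdot(i,\epsilon,\epsilon'):=(i,\gamma_i\epsilon,\gamma_{i+1}\epsilon')\,.
$$
The map $\iota$ is $\Gamma$-equivariant, and so $\Gamma$ preserves $T$. Letting $\Gamma$ permute the summands of $V$, we get a representation of
$$
G:=(\SL_2^{\mathcal B}\times T)\rtimes\Gamma\,.
$$
Since $n$ is odd, every sign vector is equal to $\pm\gamma$ for a unique $\gamma\in\Gamma$.

\subsubsection{The reduction by the identity component}

Let $\Lambda\subset Y^{\mathcal B}$ be the set of points $y$ such that $\big(\nu(y_b)\big)_{b\in\mathcal B}=\iota(p)$ for some $p\in\C^n$.
The coordinates $p_1,\dots,p_n$ are regular functions on $\Lambda$. Taking the quotient in stages gives
$$
X(G,V)=(\Lambda\git T)/\Gamma\,.
$$
For $\gamma\in\Gamma$, every component $\iota(\gamma)_b$ belongs to $\{\pm1\}^2$. Using Notation \ref{not-weights}, we set
$$
U_\gamma:=\prod_{b\in\mathcal B}z_{\iota(\gamma)_b}(y_b)\,,\qquad W_\gamma:=\prod_{b\in\mathcal B}z_{-\iota(\gamma)_b}(y_b)\,,\qquad
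\Lambda_\gamma:=\Lambda\cap\prod_{b\in\mathcal B}C_{\iota(\gamma)_b}\,,
$$
and we let $\Sigma_\gamma$ be the image of $\Lambda_\gamma$ in $\Lambda\git T$.
The group $\Gamma$ permutes each of these four families by translation of the index.

\begin{lemma}\label{lem-surfaces}
\textbf{a)}~The ring $\C[\Lambda\git T]$ is spanned by the functions $\varphi(p)$, $U_\gamma^c\,\varphi(p)$ and $W_\gamma^c\,\varphi(p)$, where $\varphi$ is a polynomial, $c\geq1$ and $\gamma\in\Gamma$. \\
\textbf{b)}~On $\Sigma_\gamma$ we have $p=r\gamma$ for a scalar function $r$, and $U_{\gamma'}=W_{\gamma'}=0$ for all $\gamma'\neq\gamma$.
The map $(U_\gamma,W_\gamma,r)$ identifies $\Sigma_\gamma$ with the surface $UW=r^{16g}$. \\
\textbf{c)}~The variety $\Lambda\git T$ is the union of the $\Sigma_\gamma$.
\end{lemma}
\begin{proof}
\textbf{a)}~The ring $\C[\Lambda\git T]$ is a quotient of $\C[Y^{\mathcal B}]^T$, which is the sum of the parts of weight $\iota(\lambda)$ for $\lambda\in\Z^n$.
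By (T2), such a part is zero unless $|\lambda_1|=\cdots=|\lambda_n|$. In that case either $\lambda=0$, or $\lambda=\pm c\gamma$ with $c\geq1$ and $\gamma\in\Gamma$.
By (T2) again, the part of weight zero is generated by the components of the $\nu(y_b)$, which restrict to the $\pm p_i$ on $\Lambda$.
The parts of weight $\iota(c\gamma)$ and $\iota(-c\gamma)$ are generated over it by $U_\gamma^c$ and $W_\gamma^c$, respectively.

\textbf{b)}~Let $y\in\prod_bC_{\iota(\gamma)_b}$. By (T1) we have $\nu(y_b)=\rho_b\cdot\iota(\gamma)_b$ for some scalars $\rho_b$.
The condition $\big(\nu(y_b)\big)_b=\iota(p)$ then reads
$$
\rho_{(i,\epsilon,\epsilon')}=\gamma_ip_i=\gamma_{i+1}p_{i+1}\qquad\textrm{for all }(i,\epsilon,\epsilon')\in\mathcal B\,.
$$
So $y$ lies in $\Lambda$ if and only if all the $\rho_b$ are equal to the same number $r$, and then $p=r\gamma$.
Thus $\Lambda_\gamma$ is the variety of tuples $\big(r,(z_b^+,z_b^-)_{b\in\mathcal B}\big)$ satisfying $z_b^+z_b^-=r^2$ for all $b$.
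On it we have $U_\gamma=\prod_bz_b^+$ and $W_\gamma=\prod_bz_b^-$, whence $U_\gamma W_\gamma=r^{16g}$.

If $\gamma'\neq\gamma$ then $\gamma'\neq\pm\gamma$, so that $\gamma'_i\gamma'_{i+1}\neq\gamma_i\gamma_{i+1}$ for some $i$.
For $b=(i,1,1)$ the cones $C_{\iota(\gamma)_b}$ and $C_{\iota(\gamma')_b}$ are then different.
By (T1), $U_{\gamma'}$ and $W_{\gamma'}$ vanish on $\Lambda_\gamma$.

It now follows from a) that $(U_\gamma,W_\gamma,r)$ is a closed immersion of $\Sigma_\gamma$ into the irreducible surface $UW=r^{16g}$.
Every point with $r\neq0$ is in its image, so it is an isomorphism.

\textbf{c)}~Let $y\in\Lambda$. The two components of $\nu$ have the same square on $Y$, so that $p_1^2=\cdots=p_n^2$. Hence $p=r\gamma$ for some $r\in\C$ and $\gamma\in\Gamma$.
If $r\neq0$, then (T1) forces $y_b\in C_{\iota(\gamma)_b}$ for all $b$, which means that $y\in\Lambda_\gamma$.
If $U_{\gamma'}(y)\neq0$ or $W_{\gamma'}(y)\neq0$ for some $\gamma'$, then (T1) forces $y\in\Lambda_{\gamma'}$.
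In the remaining case a) shows that $y$ has the same image as the origin, which lies in every $\Lambda_\gamma$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-surface}]
Let $e=(1,\dots,1)$ be the unit of $\Gamma$. The group $\Gamma$ permutes the $\Sigma_\gamma$ transitively, so that $\Sigma_e\to X(G,V)$ is surjective.
Hence $X(G,V)$ is irreducible, and its ring of functions is the image of the restriction map
$$
\C[\Lambda\git T]^\Gamma\longrightarrow\C[\Sigma_e]=\C[r]\oplus\bigoplus_{c\geq1}\big(U^c\,\C[r]\oplus W^c\,\C[r]\big)\,.
$$
The invariants are spanned by the sums of the $\Gamma$-translates of the functions listed in Lemma \ref{lem-surfaces}~a), and it suffices to take $\gamma=e$ there.
\begin{itemize}
\item By part b) of that Lemma, the sum of the translates of $U_e^c\,\varphi(p)$ restricts to $U^c\varphi(r,\dots,r)$. The same holds with $W$ in place of $U$.
We obtain all of $U^c\,\C[r]$ and $W^c\,\C[r]$.
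\item The ring $\C[p_1,\dots,p_n]^\Gamma$ is spanned by the monomials whose exponents all have the same parity.
It is thus generated by the $p_i^2$ and by $p_1\cdots p_n$. Its image in $\C[r]$ is $\C[r^2,r^{2g+1}]$.
\end{itemize}
This gives the subalgebra in the statement. The elements $r,r^3,\dots,r^{2g-1}$ span a complement to it, so it has colength $g$.
Since $\Sigma_e$ is normal, it is the normalization of $X(G,V)$.
The quotient of the two rings is annihilated by $U$, $W$ and $r^{2g}$, whose only common zero on $\Sigma_e$ is the origin.
So the normalization map is an isomorphism away from one point, which has a single preimage.
Finally, $r^{2g-1}$ does not belong to the subalgebra, while its square and its cube do.
\end{proof}

\section{What may remain of the conjecture}

The statements in this Section are questions, and we do not claim any result about them.

\subsection{The principal component}

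Let $V^{\mathrm{gen}}\subset V$ be the open subset of points whose orbit has maximal dimension.
The intersection $\mu^{-1}(0)\cap(V^{\mathrm{gen}}\times V^*)$ is a vector bundle over $V^{\mathrm{gen}}$.
The closure of its image is thus an irreducible subvariety $X^{\mathrm{pr}}(G,V)$ of the reduction.

None of the non-normal varieties constructed above is of this form.
Indeed, in each example the blocks of a general $x$ are invertible, so that only the cone $A$ occurs over a general point of $V$.
For instance, $X^{\mathrm{pr}}(\Sp_{2k},V_k)$ is the component $X_k$.

\begin{question}
Is $X^{\mathrm{pr}}(G,V)$ normal for every representation $V$ of a reductive group $G$?
\end{question}

For stable polar representations this is closely related to the symplectic version of the Chevalley restriction theorem conjectured in \cite{BLLT}.

\subsection{Irreducible reductions by connected groups}

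The groups in Theorem \ref{thm-connected} are connected, but the reductions are reducible.
The reductions in Theorem \ref{thm-surface} are irreducible, but the groups are disconnected.

\begin{question}
Suppose that $G$ is connected and that $X(G,V)$ is irreducible. Is $X(G,V)$ normal?
\end{question}

\end{document}
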